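\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Discrete Hochschild Homology and $K$-Regularity\\ of Smooth Functions of One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Hochschild--Kostant--Rosenberg theorem for the algebra of smooth functions on a one-dimensional manifold, with algebraic tensor products on one side and K\"ahler forms on the other. We also prove that this algebra is $K$-regular. Both results hold for the Whitney functions on an arbitrary closed subset. They are the smooth counterparts, in dimension one, of theorems of Corti\~nas and Thom on continuous functions, and they contain Joris's theorem on smooth powers as a special case. As applications, we identify every term in the excision sequence of an infinite order vanishing ideal, and we compute the discrete Hochschild homology of the convolution algebra of an analytic group action on the circle.
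\end{abstract}

\section{Introduction}

Let $A$ be a commutative algebra over a field $k$ of characteristic zero. We form the Hochschild homology $HH_n(A/k)$ with algebraic tensor products, disregarding any topology on $A$, and we write $\Omega^n_{A/k}$ for the module of K\"ahler forms. Say that $A$ has the \emph{HKR property} over $k$ if the antisymmetrization map $\Omega^n_{A/k}\to HH_n(A/k)$ is bijective for every $n$. Say that $A$ is \emph{$K$-regular} if $K_n(A)\to K_n(A[z_1,\ldots,z_m])$ is bijective for all $n\in\Z$ and $m\geq1$. Smooth algebras of finite type have both properties, the first by the theorem of Hochschild, Kostant and Rosenberg \cite{HKR}. Each property expresses an absence of singularities in a way that remains meaningful for non-noetherian rings.

For the algebra $C^\infty(M)$ of complex-valued smooth functions, Connes \cite{Connes} proved a version of the HKR theorem with completed tensor products and ordinary differential forms. The discrete statement is a different matter. The algebra $C^\infty(\R)$ surjects onto $\C[[t]]$, so it has nonzero K\"ahler forms in every degree. Its local rings have zero divisors, so it is not a filtered colimit of smooth algebras. For continuous functions, the problem was solved by Corti\~nas and Thom (see \cite{Aoki} for extensions).

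\begin{thm}[Theorems 1.5 and 1.6, \cite{CT}]
For any compact Hausdorff space $X$, the algebra $C(X)$ is $K$-regular and has the HKR property over every subfield of $\C$.
\end{thm}

Their proof lifts maps, piece by piece, to a resolution of singularities, and this does not preserve smoothness. That the smooth case needs additional analysis is already visible in degree zero. A $K$-regular ring is seminormal \cite{Swan}, and seminormality of $C^\infty(\R)$ includes the following theorem.

\begin{thm}[\cite{Joris}]\label{joris}
If $f:\R\to\R$ is such that $f^2$ and $f^3$ are smooth, then $f$ is smooth.
\end{thm}

The basic tool for the discrete homology of smooth algebras is excision. Wodzicki \cite{Wodzicki} established it for the ideal $I_Z^\infty\subseteq C^\infty(M)$ of functions vanishing to infinite order on a closed set $Z$. Francis extended it to groupoids.

\begin{thm}[Theorem 1.15 and Corollary 1.16, \cite{Francis}]\label{francis}
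Let $G$ be a Lie groupoid and $Z$ a closed, invariant set of units. The ideal $J_Z^\infty\subseteq C_c^\infty(G)$ of functions vanishing to infinite order over $Z$ is H-unital. Hence, it gives rise to long exact sequences in discrete Hochschild and cyclic homology.
\end{thm}

Calculations with these sequences are left open in \cite{Francis}. Even when $G$ consists only of its units, their terms have not, as far as we know, been identified for any manifold of positive dimension. Our main result does this in dimension one. Manifolds are Hausdorff and second countable, and $\mathcal{E}^\infty(Z)=C^\infty(M)/I_Z^\infty$ denotes the algebra of Whitney functions on $Z$.

\begin{thm}\label{main}
Let $M$ be a smooth manifold of dimension one and let $Z\subseteq M$ be any closed subset. Then $C^\infty(M)$ and $\mathcal{E}^\infty(Z)$ are $K$-regular and have the HKR property over every subfield $k\subseteq\C$.
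\end{thm}

The usual map of mixed complexes from Hochschild chains to forms \cite[Section 2.3]{Loday} is therefore a quasi-isomorphism for these algebras $A$, and so
\[ HC_n(A/k)\cong \Omega^n_{A/k}/d\Omega^{n-1}_{A/k}\oplus H^{n-2}(\Omega^*_{A/k})\oplus H^{n-4}(\Omega^*_{A/k})\oplus\cdots. \]
In $K$-theory, Theorem~\ref{main} gives a stable Quillen--Suslin theorem with a smooth parameter: every finitely generated projective module over $C^\infty([0,1])[z_1,\ldots,z_m]$ is stably free. It also gives Theorem~\ref{joris}, which our proof does not use.

In the next two corollaries, the ground field is $\C$. The first identifies the sequence of Theorem~\ref{francis} for the unit groupoid of $M$, where $J_Z^\infty=I_Z^\infty\cap C_c^\infty(M)$.

\begin{cor}\label{idealcor}
With $M$ and $Z$ as above, put $\Omega^n=\Omega^n_{C^\infty(M)/\C}$. Then $HH_n(J_Z^\infty)\cong J_Z^\infty\Omega^n$. The excision sequence of $J_Z^\infty\subseteq C_c^\infty(M)$ breaks into short exact sequences
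\[ 0\to J_Z^\infty\Omega^n\to C_c^\infty(M)\Omega^n\to HH_n\big(C_c^\infty(M)/J_Z^\infty\big)\to0. \]
\end{cor}

The second applies, for example, to all free actions and to all faithful real-analytic actions on the circle.

\begin{cor}\label{actioncor}
Let a countable group $\Gamma$ act smoothly on $S^1$ so that no $\gamma\neq1$ agrees with the identity to infinite order at any point. Put $R=C^\infty(S^1)$. Let $\Gamma_\gamma$ be the centralizer of $\gamma$, and let $I_\gamma\subseteq R$ be the ideal generated by all $g-g\circ\gamma$. Then
\[ HH_n\big(C_c^\infty(\Gamma\ltimes S^1)\big)\cong\bigoplus_{p+q=n}H_q(\Gamma,\Omega^p_{R/\C})\ \oplus\bigoplus_{[\gamma]\neq[1]}H_n(\Gamma_\gamma,R/I_\gamma), \]
where the last sum is over conjugacy classes.
\end{cor}

\begin{rmk}
One expects Theorem~\ref{main} to hold in every dimension, but we do not prove this. We use dimension one in two essential places. Lemma~\ref{pv}~(1) fails for polynomials in two variables, and Lemma~\ref{minorant} requires a function of finite order to have finitely many zeros.
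\end{rmk}

We now describe the method. Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHW,CHWW} study a complex $F(A)$ whose vanishing implies both conclusions of Theorem~\ref{main}. Since $F$ commutes with filtered colimits, a class in $F(C^\infty(S^1))$ can be killed by solving a finite system of polynomial equations with smooth coefficients. We find such a system which is solvable, with uniform bounds, modulo every polynomial with real roots. We then patch these approximate solutions at two different scales. The first patching shows that $F$ splits along ideals of flat functions. The second shows that the support of a class is always contained in the flat locus of its annihilator. Together, they reduce the problem to the case of a field.

\begin{ex}
For Theorem~\ref{joris}, the relevant system is $y^2=b$, $y^3=c$, where $b,c$ are smooth and $b^3=c^2$. It has a formal solution at each point because $\C[[t]]$ is normal. The difficulty is to control these solutions when zeros of $b$ collide or increase in order. Our substitute for $\C[[t]]$ is an infinite product of polynomial rings over $\ell^\infty$, which records all configurations of points at once, together with the bounds.
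\end{ex}

Several ideas are borrowed. The coherence of such products is an observation of Soublin's \cite{Soublin}, adapted to our rings. Lowering the degree of a vanishing statement by adjoining a transcendental element comes from \cite[Corollary 6.7]{CHWW}. Ideals generated by all roots of an element are handled as in almost ring theory \cite{GR}. Approximation at a scale depending on the size of a function appears, with holomorphic functions, in Nazarov's proof of Theorem~\ref{joris} as developed by Thilliez \cite{Thilliez}.

The article is arranged as follows. Section~2 recalls $F$ and establishes two invariance properties. Section~3 proves that $F$ vanishes on certain products of polynomial rings. Section~4 contains the facts we need about functions of one variable. Section~5 constructs the approximate solutions, and Section~6 patches them to prove that $F(C^\infty(S^1))=0$. Section~7 deduces the results stated above.

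\section{The obstruction to regularity}

Until Section~7, a ring is a commutative, unital $\Q$-algebra. Complexes are graded homologically and regarded as objects of the derived category, and their tensor products are derived.

Let $HH$ denote the Hochschild complex over $\Q$, and let $HH_\cdh$ be its sheafification for the cdh topology. We define the latter on schemes of finite type and extend it by continuity. For a ring $A$, put
\[ F(A)=\operatorname{fiber}\big(HH(A)\to HH_\cdh(A)\big),\qquad F_n(A)=H_n(F(A)). \]
This is a complex of $A$-modules, natural in $A$. Let $NK(A)$ be the cofiber of the map of nonconnective spectra $K(A)\to K(A[t])$.

\begin{thm}[\cite{CHW,CHWW}]\label{Fprops}\
\begin{enumerate}
\item $F$ commutes with filtered colimits, and $F(S^{-1}A)\simeq S^{-1}F(A)$.
\item $F(A[z])\simeq F(A)\otimes_\Q(\Q[z]\oplus\Q[z]\,dz)$ as $A[z]$-modules, where $dz$ has degree $1$.
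\item There is a natural equivalence $NK(A)\simeq \Sigma F(A)\otimes_\Q t\Q[t]$.
\end{enumerate}
\end{thm}

Part (3) is stated for homotopy groups in \cite[Theorem 0.1]{CHWW}, but it holds for spectra. Indeed, by \cite[Theorem 1.6]{CHW}, the fiber of $K\to KH$ is the suspension of the cyclic analogue of $F$. Moreover, (2) is an equivalence of mixed complexes, and the reduced de Rham complex of $\Q[t]$ is a free mixed complex. Note that (3) shows $F$ vanishes on regular noetherian rings.

\begin{lemma}\label{criterion}
If $F(A)=0$, then $A$ is $K$-regular and has the HKR property over every field $k\subseteq A$.
\end{lemma}
\begin{proof}
Parts (2) and (3) of Theorem~\ref{Fprops} give $K$-regularity. Next, $HH(A/k)\simeq HH(A)\otimes_{HH(k)}k$. Since cdh descent is a condition on squares, it is preserved by this base change. So $HH(-/k)$ and its cdh sheafification agree on $A$. By the Hodge decomposition, the same is true of each derived exterior power $\wedge^p\mathbb{L}_{-/k}$ of the cotangent complex. By resolution of singularities, the sheafification of $\wedge^p\mathbb{L}_{-/k}$ is the cdh cohomology of $\Omega^p_{-/k}$, which has no homology in positive degrees. Thus $\wedge^p\mathbb{L}_{A/k}\simeq\Omega^p_{A/k}$ for all $p$, which is the HKR property.
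\end{proof}

\begin{lemma}\label{gluing}
Let $A\to B$ be a ring map. Suppose $h\in A$ is a nonzerodivisor in both rings and $A/hA\cong B/hB$. Then $F(A)\otimes_AX\to F(B)\otimes_AX$ is an equivalence for every complex $X$ with $X[1/h]=0$.
\end{lemma}
\begin{proof}
Nonconnective $K$-theory sends the square formed by $A$, $B$, $A[1/h]$ and $B[1/h]$ to a cartesian square (\cite[Section V.7]{Weibel}, \cite[Section 7]{TT}). The same holds after adjoining a variable. By Theorem~\ref{Fprops}, $h$ therefore acts invertibly on the cone of $F(A)\to F(B)$.
\end{proof}

Suppose $\theta\in A$ comes with compatible roots, that is, with a map to $A$ from the monoid algebra $A_0=\Q[\theta^a:a\in\Q_{\geq0}]$. We then write $\fa_\theta=\bigcup_{a>0}\theta^aA$.

\begin{lemma}\label{basechange}
If $A$ is reduced, then $\fa_\theta$ is flat and idempotent, and $F(A)\otimes_AA/\fa_\theta\simeq F(A/\fa_\theta)$.
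\end{lemma}
\begin{proof}
The augmentation ideal $\mathfrak{m}\subseteq A_0$ is a union of principal ideals of a domain, so it is flat. As $A$ is reduced, $\theta^ag=0$ implies $\theta^{a/2}g=0$. So $\mathfrak{m}\otimes_{A_0}A\cong\fa_\theta$. Hence $\fa_\theta$ is flat and idempotent, and $B=A/\fa_\theta$ equals the derived tensor product $A\otimes_{A_0}\Q$. In particular, $B\otimes^{\mathbb L}_AB\simeq B$, which gives
\begin{equation}\label{HHbc}
HH(B)\simeq A\otimes^{\mathbb L}_{A\otimes A}B\simeq HH(A)\otimes_{A_0}\Q.
\end{equation}

It remains to show that $HH_\cdh(Y)\otimes_{A_0}\Q\to HH_\cdh(Y\times_{A_0}\Q)$ is an equivalence for affine $A_0$-schemes $Y$. Both sides are cdh sheaves in $Y$ which commute with filtered colimits of rings. Since $A_0$ has finite valuative dimension, it suffices to check this on henselian valuation rings $V$ \cite[Section 2.4]{EHIK}. The quotient $V/\mathfrak{m}V$ is zero or is again a henselian valuation ring. These rings are points of the cdh topology, so $HH_\cdh$ agrees with $HH$ on both, and \eqref{HHbc} applies.
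\end{proof}

\section{Products of polynomial rings}

\begin{defn}
A ring $A$ is \textbf{piecewise valuative} if the annihilator of each element is generated by an idempotent and if, for all $a,b\in A$, there is an idempotent $e$ with $ea\in ebA$ and $(1-e)b\in(1-e)aA$.
\end{defn}

The example to keep in mind is the ring $\ell^\infty(X)$ of bounded functions on a set. In a piecewise valuative ring, finitely generated ideals are principal and projective. Inverting the members of an ultrafilter of idempotents produces a valuation ring, which we call a stalk.

Call $p\in A[z]$ primitive if its coefficients generate $A$, and let $A(z)$ be the localization of $A[z]$ at all primitive polynomials.

\begin{lemma}\label{pv}
Let $A$ be piecewise valuative.
\begin{enumerate}
\item The kernel of any linear map $A[t]^r\to A[t]^s$ is isomorphic to a direct summand of $A[t]^r$.
\item $A(z)$ is piecewise valuative.
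\item For each primitive $p\in A[z]$, there is $c\in A$ such that $p(c)$ is a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $A$ is semihereditary, $A[t]$ is coherent and has weak global dimension at most $2$ \cite[Sections 1.3 and 7.3]{Glaz}. So the kernel is finitely generated and projective, of rank at most $r$. Finitely generated projective modules over $V[t]$ are free when $V$ is a valuation ring \cite{LS}. The kernel is thus free over each stalk. By compactness, it is free over each piece of a finite partition of $1$ into idempotents.

(2) Given $p\in A[z]$, there is a finite partition on each piece of which one coefficient divides all the others. So every element of $A(z)$ is a unit times an element of $A$. The claim follows, since $A(z)$ is flat over $A$.

(3) At each stalk, $p$ is nonzero over the residue field, so its value at some integer is a unit. Patch these integers using compactness.
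\end{proof}

\begin{propn}\label{products}
If $A_1,A_2,\ldots$ are piecewise valuative and $P=\prod_jA_j[t]$, then $F(P)=0$.
\end{propn}
\begin{proof}
By Lemma~\ref{pv}~(1), the kernel of any map $P^r\to P^s$ is isomorphic to a direct summand of $P^r$. So $P$ is coherent, and its finitely presented modules have projective dimension at most $2$. For such rings, $NK_n=0$ when $n\geq1$ \cite[Theorem 4]{Waldhausen}. (Finitely presented modules with a nilpotent endomorphism form an abelian category, to which resolution and d\'evissage apply.) Hence $F_n(P)=0$ for $n\geq0$.

We continue by descending induction, assuming that $F_{n+1}$ vanishes on every ring of this form. Let $\alpha\in F_n(P)$. The class $\alpha\,dz\in F_{n+1}(P[z])$ vanishes in $P'=\prod_jA_j(z)[t]$, by Lemma~\ref{pv}~(2). So it vanishes in a finitely generated $P[z]$-subalgebra $C\subseteq P'$.

The $j$th components of the generators of $C$ have a common primitive denominator $p_j$. Choose $c_j\in A_j$ with $p_j(c_j)$ a unit, and put $c=(c_j)\in P$. Expanding in powers of $w=z-c$ gives a map of $P[z]$-algebras
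\[ C\to\prod_jA_j[t][[w]]=P[[w]]. \]
So $\alpha\,dz$ vanishes in $F(P[[w]])$. Apply Lemma~\ref{gluing} to $P[z]\to P[[w]]$ with $X=P[z]/(w)$. It shows that $\alpha\,dz$ vanishes in
\[ F(P[z])\otimes_{P[z]}P[z]/(w)\simeq F(P)\oplus F(P)\,dz. \]
Thus $\alpha=0$.
\end{proof}

\section{Flat functions with smooth roots}

From now on, $R=C^\infty(S^1)$ with $S^1=\R/\Z$. We write $\|g\|_m$ for the largest of the uniform norms of $g,g',\ldots,g^{(m)}$.

\begin{defn}
A \textbf{gauge} is a nonnegative function $\rho\in R$ such that $\rho^{(m)}=O(\rho^{1-\epsilon})$ for all $m$ and all $0<\epsilon<1$. Put $U_\rho=\{\rho>0\}$. A smooth function on $U_\rho$ is called
\begin{enumerate}
\item \textbf{slow} if each derivative is $O(\rho^{-\epsilon})$ for every $\epsilon>0$,
\item \textbf{moderate} if each derivative is $O(\rho^{-C})$ for some $C$, which may depend on the derivative,
\item \textbf{negligible} if each derivative is $O(\rho^C)$ for every $C$.
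\end{enumerate}
Derivatives of order zero are included.
\end{defn}

A function on $U_\rho$ whose derivatives all tend to zero at the boundary extends by zero to an element of $R$ \cite[Lemma 6.2]{Francis}. We make this extension without comment. By the chain rule, $\log\rho$ is slow, and every derivative of $\rho^a$ is $O(\rho^{a-\epsilon})$ for $a\in\R$. So positive powers of gauges are gauges, as are sums and products of gauges. Also,
\[ \fa_\rho=\{g\in R:\text{there is $\delta>0$ with }g^{(m)}=O(\rho^\delta)\text{ for all }m\}. \]
This description gives $\fa_\rho\cap\fa_\sigma=\fa_{\rho\sigma}=\fa_\rho\fa_\sigma$ for any two gauges. We also have $\fa_\rho+\fa_\sigma=\fa_{\rho+\sigma}$, because $(\rho+\sigma)^{2\delta}/(\rho^\delta+\sigma^\delta)$ belongs to $R$.

Call an ideal \textbf{gauged} if it is a sum of ideals $\fa_\rho$. Such a sum is a directed union. By Lemma~\ref{basechange}, gauged ideals $\fa,\mathfrak{b}$ are flat and satisfy
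\begin{equation}\label{gauged}
F(R)\otimes_RR/\fa\simeq F(R/\fa),\qquad R/\fa\otimes^{\mathbb L}_RR/\mathfrak{b}\simeq R/(\fa+\mathfrak{b}).
\end{equation}

It is well known that a flat function is divisible by the roots of some gauge. We need to know that the gauge can be taken small.

\begin{lemma}\label{smallgauge}
Let $h\in R$, and let $Z$ be the set where $h$ vanishes to infinite order. Let $\eta_m>0$ be such that $\eta_m\|h^{(m)}\|_0\to0$, and put $\mu=\max_{m\geq0}\eta_m|h^{(m)}|$. Then there is a gauge $\rho$ with zero set $Z$ such that $h\in\fa_\rho$ and $\rho\leq\min(1,2\mu)$.
\end{lemma}
\begin{proof}
The function $\mu$ is continuous, with zero set $Z$. For $n\geq1$, put $Z_n=\{\mu\leq2^{-n}\}$. Choose positive integers $J_n\to\infty$ so slowly that, for large $n$,
\[ \sum_{i\leq2J_n}\big(\eta_i^{-1}+\|h^{(i)}\|_0\big)\leq2^{n/2}. \]
Put $a_n=\sqrt n+\max_{i\leq n}i/J_i$ and $s_n=2^{-a_n}$. Then $a_n=o(n)$ and $s_n^{J_n}\leq2^{-n}$. Choose smooth functions $\chi_n:S^1\to[0,1]$ which equal $1$ where $\dist(\cdot,Z_n)\leq s_n$, equal $0$ where $\dist(\cdot,Z_n)\geq2s_n$, and satisfy $\|\chi_n\|_m\leq C_ms_n^{-m}$. Define
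\[ \rho=\sum_{n\geq1}2^{-n}(1-\chi_n)\in R. \]
On $Z_n$, the first $n$ terms vanish, so $\rho\leq2^{-n}$. Thus $\rho\leq\min(1,2\mu)$, and $\rho$ vanishes to infinite order on $Z$.

Let $y\notin Z$, and let $n$ be least with $\dist(y,Z_n)>s_n$. The terms of index below $n$ vanish to infinite order at $y$, so
\[ |\rho^{(m)}(y)|\leq C_{m,\epsilon}2^{-(1-\epsilon)n}. \]
For $n'=\lceil(\sqrt n+1)^2\rceil$, we have $s_{n'}\leq s_n/2$. Hence $\chi_{n'}(y)=0$ and $\rho(y)\geq2^{-n'}$. Since $n'/n\to1$, we conclude that $\rho$ is a gauge with zero set $Z$.

Finally, if $n\geq2$, then $y$ lies within $s_{n-1}$ of a point of $Z_{n-1}$. Taylor's formula of order $J=J_{n-1}$ at that point gives, for $m\leq J$ and $n$ large,
\[ |h^{(m)}(y)|\leq2^{-(n-1)}\sum_{i<J}\eta_{m+i}^{-1}+\|h^{(m+J)}\|_0\,s_{n-1}^J\leq2^{-(n-1)/2}. \]
So $h^{(m)}=O(\rho^{1/3})$ for every $m$.
\end{proof}

For a gauge $\rho$, let $\fn_\rho\subseteq R$ be the ideal of negligible functions. Let $\mathscr{S}_\rho$ be the set of gauges $\sigma\in\fn_\rho$ with $U_\sigma=U_\rho$.

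\begin{cor}\label{gaugedideals}
For every closed $Z\subseteq S^1$, the ideal $I_Z^\infty$ is gauged. For every gauge $\rho$, the ideal $\fn_\rho$ is the directed union of the $\fa_\sigma$ with $\sigma\in\mathscr{S}_\rho$.
\end{cor}
\begin{proof}
The first claim is immediate from the lemma. For the second, we may assume $\rho\leq1$. Given $h\in\fn_\rho$, choose the weights so that $\eta_m|h^{(m)}|\leq2^{-m}\rho^m$. Then $\mu=O(\rho^C)$ for every $C$, so the lemma gives a negligible gauge $\sigma_0$ with $h\in\fa_{\sigma_0}$. Take $\sigma=\sigma_0+e^{-1/\rho}$.
\end{proof}

Away from its flat locus, a function is controlled by the following classical type of estimate.

\begin{lemma}\label{minorant}
Let $h$ be smooth on a compact interval $I$ of length at most $1$. Suppose $\operatorname{Re}(\omega h^{(N)})\geq\kappa>0$ on $I$, where $\omega\in\C$ and $|\omega|=1$. Then there is a monic polynomial $Q$ of degree at most $N^2+2$, with all its roots in $I$, such that $|h|\geq2^{-N^2}\kappa|Q|^N$ on $I$.
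\end{lemma}
\begin{proof}
Put $g=\operatorname{Re}(\omega h)$. By Rolle's theorem, $g^{(i)}$ has at most $N-i$ zeros. Let $D$ consist of the zeros of $g,\ldots,g^{(N-1)}$ and the endpoints of $I$, and put $Q=\prod_{a\in D}(t-a)$.

Fix $t\in I\setminus D$ and put $r=\dist(t,D)\geq|Q(t)|$. If a real function $f$ has no zeros and satisfies $|f'|\geq\lambda$ on an open interval of radius $r'$, then $|f|\geq\lambda r'/2$ on the concentric interval of radius $r'/2$. Apply this in turn to $g^{(N-1)},\ldots,g$ on intervals centred at $t$. We obtain $|g(t)|\geq2^{-N(N+1)/2}\kappa r^N$. The inequality extends to $D$ by continuity.
\end{proof}

\section{Approximate solutions of polynomial equations}

We view elements of $R$ as periodic functions and restrict them to $\Delta=[-1,2]$ when convenient. Given a map $\tau:T\to F(R)$ and an $R$-algebra $B$, we write $\tau_B$ for the composite $T\to F(B)$. It is an element of the $B$-module $\operatorname{Hom}_R(T,F(B))$.

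\begin{propn}\label{approx}
Let $\tau:T\to F(R)$ be a map from a perfect complex of $R$-modules. There exist integers $b,e\geq1$, a system $G\in R[y_1,\ldots,y_r]^s$ of polynomials of degree at most $e$, and constants $C_0\leq C_1\leq\cdots$ with the following properties.
\begin{enumerate}
\item Put $G^*(u,y)=u^eG(y/u)$. If $B$ is an $R$-algebra, and $u\in B$ and $y\in B^r$ satisfy $G^*(u,y)=0$, then $u^b\tau_B=0$.
\item For every monic polynomial $q$ of degree at most $j$ with all its roots in $\Delta$, there are $p\in C^\infty(\Delta)^r$ and $w\in C^\infty(\Delta)^s$ such that
\[ G(p)=qw,\qquad\|p\|_j\leq C_j,\qquad\|w\|_j\leq C_j. \]
\end{enumerate}
\end{propn}
\begin{proof}
For $x\in\Delta^j$, put $q_x=\prod_{i=1}^j(t-x_i)$. Let $A_j=\ell^\infty(\Delta^j)$, so that the $q_x$ form a single monic polynomial $q_j\in A_j[t]$. Put
\[ P'=\prod_jA_j[t]\Big/\bigoplus_jA_j[t]. \]
This is a localization of the product, so it is reduced, and $F(P')=0$ by Proposition~\ref{products}. For $a\in\Q_{\geq0}$, the polynomials $q_j^{a\cdot j!}$ are defined for large $j$. They give compatible roots $\theta^a\in P'$. By Lemma~\ref{basechange}, the ring $\mathcal{Q}=P'/\fa_\theta$ has $F(\mathcal{Q})=0$.

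Hermite interpolation writes each $g\in R$ uniquely as
\begin{equation}\label{hermite}
g=H_x(g)+q_x^{j!}D_x(g)\quad\text{on }\Delta,
\end{equation}
where $H_x(g)$ is a polynomial of degree less than $j\cdot j!$ and $D_x(g)$ is smooth. Divided differences of $g$ are averages of its derivatives. So, for fixed $g$ and $j$, the coefficients of $H_x(g)$ and each norm $\|D_x(g)\|_m$ are bounded independently of $x$. Thus $H$ defines ring maps $R\to A_j[t]/(q_j^{j!})$, and these make $\mathcal{Q}$ an $R$-algebra.

Now $\mathcal{Q}$ is a filtered colimit of finitely presented $R$-algebras, $T$ is compact, and $\tau_{\mathcal{Q}}=0$. So $\tau$ vanishes over some $R[y]/(G)$ which maps to $\mathcal{Q}$. Let $e\geq1$ bound the degree of $G$, and put $R^*=R[u,y]/(G^*)$. Since $G$ has a solution in $R^*[1/u]$, some power $u^b$ kills $\tau_{R^*}$. This proves (1).

For (2), lift a solution of $G$ in $\mathcal{Q}$ to tuples $p_j\in A_j[t]^r$. Let $G_j$ be obtained from $G$ by interpolating its coefficients. Then $G_j(p_j)\in q_jA_j[t]^s$ for all large $j$. Evaluate at $x\in\Delta^j$ and use \eqref{hermite} to restore the coefficients of $G$. We get $G(p_x)=q_xw_x$, where $p_x$ and $w_x$ range over bounded subsets of $C^\infty(\Delta)$ as $x$ varies. A polynomial $q$ as in (2) divides some $q_x$ with $x\in\Delta^{j'}$, where $j'\geq j$ is large and fixed. The quotient $q_x/q$ has bounded coefficients, so (2) follows.
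\end{proof}

We will patch these solutions as follows. Fix a nonnegative $\psi\in C^\infty(\R)$, supported in $[-1,1]$, with $\sum_{i\in\Z}\psi(\cdot-i)=1$. Let $\rho\leq1$ be a gauge, and let $\ell_n\geq4$ be even integers for $n\geq0$. For $\lambda=(n,i)$ with $0\leq i<\ell_n$, define
\[ \psi_\lambda(x)=\psi(-\log_2\rho(x)-n)\sum_{i'\equiv i\bmod\ell_n}\psi(\ell_nx-i'). \]
These functions form a locally finite partition of unity on $U_\rho$. We discard those which are zero. The function $\psi_\lambda$ is supported in the arc $I_\lambda=[\frac{i-1}{\ell_n},\frac{i+1}{\ell_n}]\subseteq\Delta$, and $2^{-n-1}\leq\rho\leq2^{-n+1}$ on its support. Since $\log\rho$ is slow,
\begin{equation}\label{psibound}
\|\psi_\lambda\|_m\leq C_{m,\epsilon}\,2^{\epsilon n}\ell_n^m.
\end{equation}

Sort the indices into four classes $c$ according to the parities of $n$ and $i$. Distinct functions in the same class have product zero. Suppose that a polynomial $q_\lambda$ has been chosen for each $\lambda$, and let $p_\lambda,w_\lambda$ be given by Proposition~\ref{approx}~(2). On $U_\rho$, put
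\[ u_c=\sum_{\lambda\in c}\psi_\lambda,\qquad y_c=\sum_{\lambda\in c}\psi_\lambda p_\lambda,\qquad v=\sum_cu_c^b. \]
Then $v\geq4^{-b}$. Since $G^*$ is homogeneous of degree $e$,
\begin{equation}\label{error}
G^*(u_c,y_c)=\sum_{\lambda\in c}\psi_\lambda^e\,q_\lambda w_\lambda.
\end{equation}
Each $n$ occurs in only finitely many indices. So, to check that one of these sums is slow, moderate or negligible, it is enough to estimate each derivative of its terms for large $n$.

\section{Regularity of smooth functions on the circle}

Throughout this section, $E=F(R)$ and tensor products are over $R$. Since $E$ is a filtered colimit of perfect complexes, every homology class of a complex $E\otimes X$ comes from $T\otimes X$ for some map $\tau:T\to E$ as in Proposition~\ref{approx}.

In the first patching, we use Taylor expansions on arcs which shrink more slowly than any power of $\rho$.

\begin{propn}\label{first}
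For every gauge $\rho$, we have $E\otimes(\fa_\rho/\fn_\rho)=0$.
\end{propn}
\begin{proof}
We may assume $\rho\leq1$. Fix $\tau:T\to E$ and apply Proposition~\ref{approx}. Choose positive integers $j_n\to\infty$ such that $j_n^2\leq n$ and $C_{j_n^2}\leq n$ for large $n$. Carry out the patching construction with
\[ \ell_n=4\lceil2^{n/j_n}\rceil,\qquad q_\lambda=(t-i/\ell_n)^{j_n^2}. \]
We have $\ell_n=2^{o(n)}$. For each $m$, the norms $\|p_\lambda\|_m$ and $\|w_\lambda\|_m$ are at most $n$ when $n$ is large. By \eqref{psibound}, the functions $u_c$, $y_c$ and $1/v$ are slow.

On $I_\lambda$, we have $|t-i/\ell_n|\leq2^{-n/j_n}$. So, for $m\leq j_n$ and $n$ large,
\[ |q_\lambda^{(m)}|\leq n^m2^{-n(j_n-1)}\quad\text{on }I_\lambda. \]
Hence \eqref{error} is negligible.

For every rational $\delta>0$, the functions $\rho^\delta u_c$ and $\rho^\delta y_c$ therefore belong to $R$ and solve $G^*=0$ in $B=R/\fn_\rho$. So $\rho^{b\delta}v$ kills $\tau_B$. As $\rho^\delta/v\in R$, so does $\rho^{(b+1)\delta}$. Since $\delta$ is arbitrary and $b$ does not depend on it, $\fa_\rho\tau_B=0$.

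By \eqref{gauged}, $F(B)\simeq E\otimes B$, and $\tau_B$ is adjoint to $\tau\otimes B$. Letting $\tau$ vary, we see that $\fa_\rho$ kills the homology of $E\otimes B$. Since $\fa_\rho$ is flat and idempotent, $E\otimes B\otimes\fa_\rho=0$. Finally, $B\otimes\fa_\rho=\fa_\rho/\fn_\rho$.
\end{proof}

\begin{cor}\label{split}
Let $\rho$ be a gauge, and let $E'=E\otimes X$ for some complex $X$.
\begin{enumerate}
\item The map $E'\to E'[1/\rho]\oplus(E'\otimes R/\fa_\rho)$ is an equivalence.
\item If a homology class of $E'$ vanishes in $E'[1/\sigma]$ for every $\sigma\in\mathscr{S}_\rho$, then it vanishes in $E'[1/\rho]$.
\end{enumerate}
\end{cor}
\begin{proof}
Multiplication by $\rho$ is invertible on $\fn_\rho$, and hence on $E'\otimes\fa_\rho\simeq E'\otimes\fn_\rho$. So the composite $E'\otimes\fa_\rho\to E'\to E'[1/\rho]$ is an equivalence, which gives (1).

Inverting $\rho$ in Proposition~\ref{first} gives $E'[1/\rho]\otimes R/\fn_\rho=0$. By Corollary~\ref{gaugedideals}, a given class therefore vanishes in $E'[1/\rho]\otimes R/\fa_\sigma$ for some $\sigma\in\mathscr{S}_\rho$. Now (2) follows by applying (1) to the gauge $\sigma$ and the complex $E'[1/\rho]$.
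\end{proof}

In the second patching, we use shorter arcs and interpolate near the zeros of a given function. It is important that the gauge is chosen after the constants $C_j$.

\begin{propn}\label{second}
Let $h\in R$, let $X$ be a complex with $X[1/h]=0$, and let $\beta$ be a homology class of $E\otimes X$. Then there is a gauge $\rho$ with $h\in\fa_\rho$ such that $\beta$ vanishes in $(E\otimes X)[1/\rho]$.
\end{propn}
\begin{proof}
Choose $\tau:T\to E$ such that $\beta$ comes from $T\otimes X$, and apply Proposition~\ref{approx}.

\emph{Choice of the gauge.} For $\nu\geq0$, put $j(\nu)=\nu^2(\nu^2+2)$ and
\[ \Lambda_\nu=\max\big(C_{j(\nu)},\,2^{\nu^2},\,\|h\|_{\nu+1}\big). \]
Let $\rho$ be the gauge given by Lemma~\ref{smallgauge} for the weights $\eta_m=\Lambda_m^{-2}$, and put $U=U_\rho$. Note that $h$ has finite order at every point of $U$. Let $\nu_n$ be the largest $\nu$ with $\Lambda_\nu\leq2^{n+2}$, when there is one. Then $\nu_n\to\infty$ and $\nu_n^2\leq n+2$.

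\emph{Choice of the polynomials.} Take $\ell_n=2^{2n+6}$. For each index $\lambda=(n,i)$, there is $x\in I_\lambda$ with $\rho(x)\geq2^{-n-1}$. Since $\rho\leq2\mu$, some $N$ satisfies $\Lambda_N^{-2}|h^{(N)}(x)|\geq2^{-n-2}$. As $|h^{(N)}|\leq\Lambda_N$ and $\Lambda_N\geq1$, it follows that
\[ \Lambda_N\leq2^{n+2},\qquad N\leq\nu_n,\qquad|h^{(N)}(x)|\geq2^{-n-2},\qquad\|h^{(N+1)}\|_0\leq2^{n+2}. \]
The arc $I_\lambda$ has length $2^{-2n-5}$. So $\operatorname{Re}(\omega h^{(N)})\geq2^{-n-3}$ on $I_\lambda$ for a suitable $\omega$. Write $\nu=\nu_n$. Lemma~\ref{minorant} gives a polynomial $Q$ with $|Q|\leq1$ and
\begin{equation}\label{lower}
|h|\geq2^{-2n-5}|Q|^\nu\quad\text{on }I_\lambda.
\end{equation}
Put $q_\lambda=Q^{\nu^2}$, which has degree at most $j(\nu)$. Then $\|p_\lambda\|_{j(\nu)}$ and $\|w_\lambda\|_{j(\nu)}$ are at most $2^{n+2}$. Hence $u_c$, $y_c$ and $1/v$ are moderate.

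\emph{Divisibility of the error.} Fix $l\geq1$. If $\nu\geq l$, then $q_\lambda/h^l$ is smooth on $I_\lambda$, since each zero of $h$ there is a root of $Q$ and has order at most $\nu$. The polynomial $q_\lambda$ is a product of at most $j(\nu)$ linear factors, each of modulus at most $1$ on $I_\lambda$. So its $m$th derivative is at most $j(\nu)^m|Q|^{\nu^2-m}$ when $m\leq\nu^2$. The $m$th derivative of $h^{-l}$ is $O(|h|^{-l-m})$. With \eqref{lower}, this gives
\[ \big|(q_\lambda/h^l)^{(m)}\big|\leq C_{l,m}\,j(\nu)^m\,2^{(2n+5)(l+m)}\,|Q|^{\nu^2-m-\nu(l+m)}\quad\text{on }I_\lambda. \]
For large $n$, the last exponent is nonnegative, and $j(\nu)=O(n^2)$. Thus, for every $l$, each component of \eqref{error} is the sum of an element of $C_c^\infty(U)$ and $h^l$ times a moderate function.

\emph{Vanishing near the boundary of $U$.} Fix $\sigma\in\mathscr{S}_\rho$. Then $B=R[1/\sigma]$ is a ring of functions on $U$ which contains all moderate functions. Put
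\[ B'=B/C_c^\infty(U),\qquad B''=B'\Big/\bigcap_lh^lB'. \]
Here, $B'=S^{-1}B$, where $S$ is the set of functions in $R$ which equal $1$ outside a compact subset of $U$. In $B''$, we have $G^*(u_c,y_c)=0$ for all $c$, and $v$ is invertible. So $\tau_{B''}=0$, and $\beta$ vanishes in $F(B'')\otimes X$.

The zeros of $h$ in $U$ are isolated. So $h$ is a nonzerodivisor in $B$, and hence in $B'$ and in $B''$. Since $B'/hB'=B''/hB''$, Lemma~\ref{gluing} shows that $\beta$ vanishes in
\[ F(B')\otimes X\simeq S^{-1}(E\otimes X)[1/\sigma]. \]
That is, some $s\in S$ kills the image of $\beta$ in $(E\otimes X)[1/\sigma]$.

\emph{Conclusion.} Let $x\in U$, and let $R_x$ be the localization of $R$ at $x$, which is the ring of germs. As $h$ has finite order at $x$, Lemma~\ref{gluing} applies to the Taylor map $R_x\to\C[[t]]$. It gives $F(R_x)\otimes X=0$. So $\beta$ is killed by some $g_x\in R$ with $g_x(x)\neq0$. By compactness, $s$ and finitely many of the $g_x$ have no common zero on $S^1$, so they generate $R$. Thus $\beta$ vanishes in $(E\otimes X)[1/\sigma]$. This holds for every $\sigma\in\mathscr{S}_\rho$, so Corollary~\ref{split}~(2) finishes the proof.
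\end{proof}

\begin{thm}\label{circle}
$F(C^\infty(S^1))=0$.
\end{thm}
\begin{proof}
Suppose $\alpha$ is a nonzero homology class of $E$. Consider the gauged ideals $\fa$ such that the image $\overline\alpha$ of $\alpha$ in $E\otimes R/\fa$ is nonzero. They include the zero ideal and are closed under unions of chains, so we may take $\fa$ maximal among them. Put $\overline R=R/\fa$. This ring is nonzero, and $E\otimes\overline R\simeq F(\overline R)$ by \eqref{gauged}.

We claim that, if a power of $h\in R$ kills $\overline\alpha$, then $h\in\fa$. Indeed, $\overline\alpha$ then comes from $E\otimes X$, where $X$ is the fiber of $\overline R\to\overline R[1/h]$. By Proposition~\ref{second}, there is a gauge $\rho$ with $h\in\fa_\rho$ such that $\overline\alpha$ vanishes once $\rho$ is inverted. By Corollary~\ref{split}~(1), $\overline\alpha$ must be nonzero in
\[ E\otimes\overline R\otimes R/\fa_\rho\simeq E\otimes R/(\fa+\fa_\rho). \]
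Maximality gives $\fa_\rho\subseteq\fa$, which proves the claim.

The claim shows that $\overline R$ is reduced and that no nonzero element of $\overline R$ kills $\overline\alpha$. But the localization of $\overline R$ at a minimal prime is a field, on which $F$ vanishes. So some element outside that prime kills $\overline\alpha$. This is a contradiction.
\end{proof}

\section{Whitney functions, vanishing ideals and group actions}

We now pass from the circle to arbitrary closed sets. Together with Lemma~\ref{criterion}, the next statement gives Theorem~\ref{main}, since $C^\infty(M)$ is the case $Z=M$.

\begin{thm}\label{whitney}
If $M$ is a one-dimensional manifold and $Z\subseteq M$ is closed, then $F(\mathcal{E}^\infty(Z))=0$.
\end{thm}
\begin{proof}
For $M=S^1$, this follows from Theorem~\ref{circle}, Corollary~\ref{gaugedideals} and \eqref{gauged}.

Next, suppose $M$ is an open subset of $S^1$. For each $g\in C^\infty(M)$, there is $s\in R$, positive on $M$, such that $sg$ extends by zero to a smooth function which is flat outside $M$. Hence $\mathcal{E}^\infty(Z)$ is a localization of $R/I^\infty_{\overline Z}$, where $\overline Z$ is the closure of $Z$ in $S^1$. The claim follows in this case.

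In general, $M=U_1\cup U_2$, where each $U_i$ is a countable disjoint union of open arcs and so embeds in $S^1$. Let $\chi_1,\chi_2$ be a subordinate partition of unity. Then $\mathcal{E}^\infty(Z)[1/\chi_i]$ is a localization of the Whitney algebra of $Z\cap U_i$ in $U_i$. So $F(\mathcal{E}^\infty(Z))$ vanishes on a Zariski cover, and hence is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{idealcor}]
Put $A=C^\infty(M)$ and $J=J_Z^\infty$. The quotient $A/J$ is the filtered colimit of the algebras $\mathcal{E}^\infty(Z\cup(M\setminus O))$ over relatively compact open sets $O$. So both $A$ and $A/J$ have the HKR property. By Theorem~\ref{francis}, $J$ is H-unital and satisfies excision in $A$. Since $\Omega^n\to\Omega^n_{(A/J)/\C}$ is surjective for every $n$, its kernel is $HH_n(J)$. This kernel equals $J\Omega^n$ because $J=J^2$.

Taking $Z=\varnothing$ gives $HH_n(C_c^\infty(M))\cong C_c^\infty(M)\Omega^n$. In particular, $HH_n(J)\to HH_n(C_c^\infty(M))$ is injective for all $n$, so the excision sequence breaks up as stated.
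\end{proof}

\begin{proof}[Proof of Corollary~\ref{actioncor}]
The convolution algebra is the algebraic crossed product $R\rtimes\Gamma$. Its Hochschild homology is the sum, over conjugacy classes, of the hyperhomology of $\Gamma_\gamma$ with coefficients in the twisted Hochschild complex $X_\gamma=R\otimes^{\mathbb L}_{R\otimes_\C R}R\gamma$ \cite{GJ}. By Theorem~\ref{main}, the natural map from $X_1$ to $\Omega^*_{R/\C}$, with zero differential, is an equivariant quasi-isomorphism. This gives the first sum.

For $\gamma\neq1$, it suffices to show that $X_\gamma$ has homology only in degree zero, where it is $R/I_\gamma$. Its homology is killed by $I_\gamma$, so we may localize at one of the finitely many fixed points. Let $A$ be the ring of germs there, with coordinate $t$. The localized complex maps to
\[ \C[[t]]\otimes^{\mathbb L}_{\C[[t_1,t_2]]}\C[[t]]\gamma\simeq\C[[t]]/(t\circ\gamma-t), \]
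where $t_1=t\otimes1$ and $t_2=1\otimes t$. Both complexes are torsion for $t_1$ and $t_2$. These elements form a regular sequence in $A\otimes_\C A$ with quotient $\C$, and $t$ acts invertibly on the cone of $A\to\C[[t]]$. So the map becomes an equivalence after tensoring with the Koszul complex of $(t_1,t_2)$. Hence it is an equivalence.
\end{proof}

\end{document}
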